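\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}

\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathbb X}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\dom}{dom}
\newcommand{\Fraisse}{Fra\"{\i}ss\'e}
\newcommand{\Wazewski}{Wa\.zewski}

\begin{document}

\title[Projective \Fraisse{} limits, dendrites and Peano continua]{Projective \Fraisse{} limits for all dendrites and all Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Codenotti and Kwiatkowska obtained the generalized \Wazewski{} dendrite $W_P$, for coinfinite $P$, from a projective \Fraisse{} family of finite trees with monotone epimorphisms. We give an explicit such family for every $P$. More generally, we obtain every dendrite from a family of finite trees, and every Peano continuum from a family of finite connected graphs, with monotone epimorphisms. The families are closed under isomorphisms, and their automorphism groups embed densely in the homeomorphism groups. If finitely many further relations are allowed, the epimorphisms need not be restricted at all, and every compact metrizable space occurs.
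\end{abstract}
\maketitle

\section{Introduction}

Irwin and Solecki \cite{IS} presented the pseudo-arc as a quotient, the \emph{topological realization}, of the projective \Fraisse{} limit of finite paths. Panagiotopoulos and Solecki \cite{PS} admitted families in which only some epimorphisms are used, and obtained the Menger curve from finite connected graphs with monotone epimorphisms. Such a presentation is most useful when the automorphisms of the limit are dense in the homeomorphism group, since dynamical questions about that group then become combinatorial; see Iyer \cite{Iy}. Panagiotopoulos \cite{Pa} found one for every compact metrizable space, using infinite languages with dual predicates, which are not first order. Basso and Camerlo \cite{BC} began the study of the spaces obtainable in a finite first order language, and showed that these include cubes and graphs.

A dendrite is a locally connected continuum with no simple closed curve. For nonempty $P\subseteq\{3,4,\dots,\omega\}$, the generalized \Wazewski{} dendrite $W_P$ is the unique dendrite whose ramification points have orders in $P$, with each of these orders occurring on every arc \cite{CD}. Charatonik, Kwiatkowska, Roe and Yang \cite{CKRY} obtained $W_3$ from finite trees with monotone epimorphisms. Codenotti and Kwiatkowska \cite[Theorem 1.1]{CK} introduced weakly coherent epimorphisms and obtained $W_P$ for coinfinite $P$. When $P$ is cofinite and contains $\omega$, their family yields a different dendrite. To reach those $P$ they pass to labelled trees and projection-embedding pairs \cite[Theorem 1.2]{CK}.

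We show that plain trees suffice for every $P$, and in fact for every dendrite. Some care is needed in stating this, because any inverse sequence, with its bonding maps as the only morphisms, is a projective \Fraisse{} family. We therefore ask for density of the automorphism group, and we ask that the family be \emph{replete}, that is, contain every isomorphism whose domain is in it. The graphs then carry no hidden labels. See Theorems \ref{thm:dendrites} and \ref{thm:WP} for details.

\begin{thm}\label{main1}
Every dendrite $X$ is the topological realization of the limit $\X$ of a replete projective \Fraisse{} family of finite trees with weakly coherent, in particular monotone, epimorphisms, such that the group $\Aut(\X)$ of all automorphisms of the topological graph $\X$ embeds densely in $\Homeo(X)$. For $X=W_P$, with $P$ arbitrary, one can take the explicit family $\W_P$ of Definition \ref{def:WP}.
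\end{thm}

Limits of trees with monotone epimorphisms can only realize dendrites \cite{CKRY}, so the range of Theorem \ref{main1} is exact. For connected graphs the corresponding bound is the class of Peano continua, and every Peano continuum comes from some inverse sequence of this kind \cite[Theorem 2.1]{PS}. We show that this bound is attained by \Fraisse{} limits too, with a prescribed group; see Theorem \ref{thm:peano}. Here $\Aut_\F(\X)$ is the automorphism group in the sense of \cite{PS}, whose elements respect the chosen class of epimorphisms.

\begin{thm}\label{main2}
Let $X$ be a Peano continuum and $G$ a closed subgroup of $\Homeo(X)$. Then $X$ is the topological realization of the limit $\X$ of a replete projective \Fraisse{} family $\F$ of finite connected graphs with monotone epimorphisms, such that $\Aut_\F(\X)$ embeds densely in $G$.
\end{thm}

The main step is to lift an arbitrary action of a countable group on $X$ to a locally connected prespace. In contrast with Theorem \ref{main1}, one cannot replace $\Aut_\F(\X)$ by $\Aut(\X)$, even for $G=\Homeo(X)$ (Proposition \ref{prop:example}). Outside the case of $W_P$, our families are built from $X$ and are not given by a combinatorial rule.

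Finally we ask whether the epimorphisms have to be restricted. For plain trees they do: using all monotone epimorphisms gives only countably many dendrites, and no $W_P$ other than $W_3$ (Proposition \ref{prop:full}). With finitely many additional relations they do not; see Theorems \ref{thm:IS-dendrite} and \ref{thm:IS-compact}.

\begin{thm}\label{main3}
There is a finite relational language $L$ such that every nonempty compact metrizable space $X$ is the topological realization of the limit $\X$ of a projective \Fraisse{} family of finite $L$-structures with \emph{all} epimorphisms, and $\Aut(\X)$ embeds densely in $\Homeo(X)$. If $X$ is a dendrite, the underlying graphs can be taken to be trees and the epimorphisms weakly coherent. If $X$ is a Peano continuum, they can be taken to be connected and the epimorphisms monotone.
\end{thm}

Thus every compact metrizable space is finitely representable in the sense of \cite{BC}.

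Section 2 fixes terminology and gives a criterion for recognizing limits. Sections 3 and 4 prove Theorem \ref{main1}, Section 5 treats Peano continua, and Section 6 treats families with unrestricted epimorphisms. Throughout, continua are nondegenerate.

\section{Projective \Fraisse{} Limits}

We follow \cite{IS,PS}. Let $L$ be a finite relational language containing a binary symbol $R$. A \emph{topological $L$-structure} is a compact zero-dimensional metrizable space with closed interpretations of the symbols. An \emph{epimorphism} is a continuous surjection mapping each relation onto the corresponding one. The relation $R$ will always be reflexive and symmetric, and for $L=\{R\}$ we speak of \emph{graphs}. Loops are ignored when we count edges or neighbours. A closed set is \emph{connected} if it cannot be split into two nonempty closed sets with no edge between them. An epimorphism is \emph{monotone} if its fibres are connected.

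A structure $\X$ is a \emph{prespace} if $R$ is an equivalence relation. Its \emph{topological realization} is $|\X|=\X/R$, with quotient map $\pi$. A closed set $U\subseteq\X$ is then connected if and only if $\pi(U)$ is. There is a continuous homomorphism $\Phi\colon\Aut(\X)\to\Homeo(|\X|)$, where both groups carry the topology of uniform convergence. A subgroup of $\Aut(\X)$ \emph{embeds densely} in $G$ if $\Phi$ maps it injectively onto a dense subgroup of $G$.

\begin{defn}
A \emph{projective \Fraisse{} family} $\F$ is a class of finite $L$-structures with a class of epimorphisms between them, containing the identities and closed under composition, such that:
\begin{enumerate}
\item any two members are images, under morphisms of $\F$, of a third;
\item for $f\colon B\to A$ and $g\colon C\to A$ in $\F$ there are $f',g'$ in $\F$ with $ff'=gg'$.
\end{enumerate}
An inverse sequence $(A_n,f^m_n)$ in $\F$ is a \emph{\Fraisse{} sequence} if every member of $\F$ is an image of some $A_n$ under a morphism of $\F$, and for every $f\colon B\to A_n$ in $\F$ there is $g\colon A_m\to B$ in $\F$ with $fg=f^m_n$.
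\end{defn}

All our families have countably many members up to isomorphism in $\F$. Then \Fraisse{} sequences exist and their inverse limits are isomorphic \cite[Theorem 3.1]{PS}. Let $\X$ be this \emph{limit}, with projections $q_n\colon\X\to A_n$. The group $\Aut_\F(\X)$ consists of those $\gamma\in\Aut(\X)$ for which each $q_n\gamma^{\pm1}$ has the form $fq_m$ with $f$ in $\F$.

An \emph{approximation} of a structure $\X$ is a sequence of epimorphisms $q_n\colon\X\to A_n$ onto finite structures of strictly increasing size, which together separate points, and such that $q_n$ factors through $q_{n+1}$. Then $\X=\varprojlim A_n$, and every continuous map from $\X$ to a finite set factors through some $q_n$. The next lemma is a form of the usual converse to \Fraisse's theorem; compare \cite{BC,Pa}.

\begin{lemma}\label{lem:recognition}
Let $(q_n\colon\X\to A_n)$ be an approximation and $\Gamma$ a closed subgroup of $\Aut(\X)$. Suppose that $\sigma q_n\in q_n\Gamma$ for every $n$ and every $\sigma\in\Aut(A_n)$. Call a \emph{chart} any map $\sigma q_n\gamma$, where $\gamma\in\Gamma$ and $\sigma$ is an isomorphism with domain $A_n$. Let $\F$ consist of the targets of charts, and of the maps $f\colon B\to A$ such that $fq$ is a chart for some chart $q$ onto $B$.
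\begin{enumerate}
\item $\F$ is a replete projective \Fraisse{} family with limit $\X$, and $\Aut_\F(\X)=\Gamma$.
\item If the $q_n$ are monotone, so are all morphisms of $\F$.
\item If every epimorphism $\X\to A_n$ belongs to $q_n\Gamma$, for all $n$, then $\F$ contains all epimorphisms between its members and $\Gamma=\Aut(\X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $A_n$ have different sizes, so the hypothesis says that $\Gamma$ acts transitively on the charts with a given target. Hence ``some chart'' may be replaced by ``every chart'' in the definition of $\F$. It follows that $\F$ is closed under composition, and it is clearly replete.

Any two charts factor through a common $q_m$, and the factors are in $\F$. This gives joint projection, and shows that each member is an image of some $A_m$. Given $f\colon B\to A$ and $g\colon C\to A$, transitivity provides charts $r$ onto $B$ and $s$ onto $C$ with $fr=gs$. Factoring both through one $q_m$ amalgamates $f$ and $g$. Likewise, given $f\colon B\to A_n$, there is a chart $r$ with $fr=q_n$, and $r$ factors through some $q_m$. So $(A_n)$ is a \Fraisse{} sequence.

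The maps $fq_m$ with $f$ in $\F$ are exactly the charts, so $\Gamma\subseteq\Aut_\F(\X)$. If $\varphi\in\Aut_\F(\X)$, then $q_n\varphi=q_n\gamma_n$ with $\gamma_n\in\Gamma$. Thus $\gamma_n\to\varphi$ uniformly and $\varphi\in\Gamma$. This proves (1).

For (2), note that $f^{-1}(a)=q((fq)^{-1}(a))$. In the situation of (3), every epimorphism from $\X$ onto a member of $\F$ is a chart, and both assertions follow.
\end{proof}

\section{Dendrites and Weakly Coherent Epimorphisms}

\subsection{Doubling regular points}
Let $X$ be a dendrite. We use standard facts from \cite[Chapter X]{Na}. Any two points are joined by a unique arc $[x,y]$, connected subsets are arcwise connected, and intersections of connected subsets are connected. The components of $X\setminus\{x\}$, the \emph{branches} at $x$, form a null family, and their number is the \emph{order} of $x$. Points of order $2$ are \emph{regular}; their two branches are called \emph{sides}. Points of larger order are \emph{ramification points}, and there are only countably many of them. We write $[F]$ for the smallest connected set containing a finite set $F$.

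Fix a countable set $D$ of regular points meeting every arc. Such sets exist: if $Z$ is countable and dense, every arc has a subarc inside some $[z,z']$ with $z,z'\in Z$, and each $[z,z']$ has a countable dense subset of regular points. Given a countable group $H\leq\Homeo(X)$, we may enlarge $D$ to make it $H$-invariant.

For finite $F\subseteq D$, let $T_F$ be the graph whose vertices are the components of $X\setminus F$, two of them being adjacent if their closures meet. Adding a point to $F$ splits one vertex into two adjacent ones. So $T_F$ is a tree whose edges correspond to the points of $F$, and the edges at $v$ correspond to $\partial v=\overline v\cap F$. For $F\subseteq F'$, inclusion of components is a monotone epimorphism $q^{F'}_F\colon T_{F'}\to T_F$. Put $\X_D=\varprojlim T_F$, with projections $q_F$.

\begin{lemma}\label{lem:XD}
The graph $\X_D$ is a prespace with realization $X$. The fibre of $\pi$ over $x$ has two points if $x\in D$, and one otherwise. The maps $q_F$ are monotone, and $\Phi$ identifies $\Aut(\X_D)$ with $\{h\in\Homeo(X)\mid h(D)=D\}$.
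\end{lemma}
\begin{proof}
For $(v_F)\in\X_D$, the set $\bigcap_F\overline{v_F}$ is nonempty and connected. It contains no arc, since an arc would have some $e\in D$ in its interior, while $\overline{v_{\{e\}}}$ misses one side of $e$. Let $\pi((v_F))$ be its only point. By compactness $\pi$ is continuous.

Over $x\notin D$ there is only the family of components containing $x$. Over $x\in D$ there is one family for each side of $x$, and these two are adjacent. Conversely, adjacent points have the same image, by compactness. So $\pi$ is the realization map. Also $\pi(q_F^{-1}(v))=\overline v$ is connected.

A homeomorphism preserving $D$ permutes the trees $T_F$, and so lifts to $\X_D$. An automorphism induces a homeomorphism preserving $D$, and is determined by it because the one-point fibres are dense.
\end{proof}

A \emph{dart} is an ordered pair of distinct adjacent points of $\X_D$. It amounts to a point of $D$ together with one of its sides. The map $q_F$ sends the darts over $F$ bijectively to the oriented edges of $T_F$, and collapses all other darts.

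\subsection{Starlike sets}
Following \cite{CK}, a monotone epimorphism $f\colon B\to A$ of finite trees is \emph{weakly coherent} if every ramification vertex $a\in A$ has a \emph{witness}. This is a vertex $b\in f^{-1}(a)$ such that the preimages of distinct components of $A\setminus\{a\}$ lie in distinct components of $B\setminus\{b\}$. Witnesses are unique, and a witness of a witness is a witness for the composition.

\begin{defn}
A finite set $F\subseteq D$ is \emph{starlike} if every ramification vertex $v$ of $T_F$ contains a point $c(v)$, its \emph{centre}, such that the points of $\partial v$ lie in distinct branches at $c(v)$.
\end{defn}

Since $\overline v\cap[F]=[\partial v]$, the set $F$ is starlike exactly when no component of $X\setminus F$ contains two ramification points of $[F]$. The centres are then the ramification points of $[F]$.

\begin{lemma}\label{lem:coherent}
If $F\subseteq F'$ are starlike, then $q^{F'}_F$ is weakly coherent, and the witness of $v$ has centre $c(v)$.
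\end{lemma}
\begin{proof}
Let $v'$ be the vertex of $T_{F'}$ containing $c(v)$. The arcs $[c(v),e]$, $e\in\partial v$, leave $v'$ through distinct points $e'\in\partial v'$, and whatever lies beyond $e$ lies beyond $e'$. So $v'$ is a witness, and its centre is $c(v)$.
\end{proof}

A \emph{segment} of $[F]$ is an arc in $[F]$ whose ends, and no other points, have order different from $2$ in $[F]$. A graph is \emph{rigid} if it has no nontrivial automorphism.

\begin{lemma}\label{lem:rigidtree}
If $X$ is not an arc, every finite subset of $D$ is contained in a starlike set $F$ with $T_F$ rigid.
\end{lemma}
\begin{proof}
Enlarge the given set so that its span has a ramification point. Then add points of $D$ inside the span, so that every segment has a point of $F$ in its interior and different segments contain different numbers of points of $F$. Now $F$ is starlike, and $T_F$ is obtained from $[F]$ by replacing each segment containing $k$ points of $F$ by a path with $k$ edges. An automorphism preserves each of these paths, since their lengths differ. It therefore fixes each ramification vertex. Every path ends in such a vertex, so the automorphism is trivial.
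\end{proof}

\begin{thm}\label{thm:dendrites}
Let $X$ be a dendrite. There is a replete projective \Fraisse{} family $\F$ of finite trees with weakly coherent epimorphisms, whose limit $\X$ is a prespace with realization $X$, such that $\Aut_\F(\X)=\Aut(\X)$ embeds densely in $\Homeo(X)$. If $X$ is not an arc, one can instead have $\Aut_\F(\X)$ embed densely in any given closed subgroup $G\leq\Homeo(X)$.
\end{thm}
\begin{proof}
Suppose that $X$ is not an arc. Choose $D$ invariant under a countable dense subgroup of $G$, and put $\X=\X_D$ and $\Gamma=\Phi^{-1}(G)$. Then $\Gamma$ is closed and embeds densely in $G$. For $G=\Homeo(X)$ it equals $\Aut(\X)$. By Lemma \ref{lem:rigidtree}, $D$ is a strictly increasing union of starlike sets $F_n$ with $T_{F_n}$ rigid. Apply Lemma \ref{lem:recognition} to $(q_{F_n})$.

Up to an isomorphism of its target, every chart is a map $q_F$ with $F$ starlike. If $fq_{F'}=q_F$, then considering darts shows that $F\subseteq F'$ and $f=q^{F'}_F$. So all morphisms are weakly coherent by Lemma \ref{lem:coherent}.

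For $X=[0,1]$, let $D$ be the set of dyadic rationals in $(0,1)$, let $F_n=\{k2^{-n}\mid 0<k<2^n\}$, and let $\Gamma=\Aut(\X_D)$. This group is dense in $\Homeo(X)$, and $t\mapsto1-t$ induces the reflection of each path $T_{F_n}$. So Lemma \ref{lem:recognition} applies again.
\end{proof}

\section{Generalized \Wazewski{} Dendrites}

The families of \cite{CK} with $\omega\in P$ mark a future point of infinite order by giving it an order outside $P$. This is why infinitely many such orders are needed. We mark it by a neighbouring endpoint instead.

\begin{defn}\label{def:WP}
The \emph{type} $\tau(a)$ of a ramification vertex $a$ of a finite tree is $\omega$ if $a$ is adjacent to an endpoint, and is the order of $a$ otherwise. For nonempty $P\subseteq\{3,4,\dots,\omega\}$, the family $\W_P$ consists of the finite trees all of whose ramification vertices have type in $P$. Its morphisms are the weakly coherent epimorphisms for which every ramification vertex has the same type as its witness.
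\end{defn}

Clearly $\W_P$ is replete and closed under composition. Let $X=W_P$, and let $D$ be invariant under a countable dense subgroup of $\Homeo(X)$. Call a starlike set $F\subseteq D$ \emph{adapted} if, for every ramification vertex $v$ of $T_F$, the order of $c(v)$ in $X$ is $\tau(v)$. Then $T_F\in\W_P$. By Lemma \ref{lem:coherent}, $q^{F'}_F$ is in $\W_P$ whenever $F\subseteq F'$ are adapted.

\begin{lemma}\label{lem:adapted}
Every finite set $F_0\subseteq D$ is contained in an adapted set.
\end{lemma}
\begin{proof}
Consider each ramification point $c$ of $[F_0]$. If $c$ has finite order in $X$, add a point of $D$ in every branch at $c$ that misses $[F_0]$. If $c$ has order $\omega$, add a point $e_c\in D$ in one such branch. The span of the enlarged set has the same ramification points as $[F_0]$. Now add two points of $D$ in the interior of each of its segments, except for the segments $[c,e_c]$.

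The resulting set is starlike. If $c$ has order $\omega$, the vertex containing $c$ is adjacent to the endpoint lying beyond $e_c$. Otherwise this vertex has the same order as $c$, and all its neighbours have order $2$.
\end{proof}

\begin{lemma}\label{lem:extension}
Let $F$ be adapted and let $f\colon B\to T_F$ be in $\W_P$. There are an adapted set $F'\supseteq F$ and an isomorphism $\theta\colon B\to T_{F'}$ with $f=q^{F'}_F\theta$.
\end{lemma}
\begin{proof}
Regard $B$ as a topological tree, and \emph{mark} its vertices and the midpoints of its edges. A position in $X$ is \emph{suitable} for a midpoint if it is in $D$, for a ramification vertex $b$ if it has order $\tau(b)$, and for any other vertex if it is regular. Every arc contains suitable positions for every marked point.

For $v\in T_F$, let $B_v$ be the union of the vertices in $f^{-1}(v)$ and the closed half-edges at them. For each $e\in\partial v$ exactly one edge of $B$ is mapped onto the edge $e$, and its midpoint $y_e$ is an endpoint of $B_v$. We embed $B_v$ in $\overline v$ so that $y_e\mapsto e$ and all marked points are in suitable positions.

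First we map the span of the points $y_e$ onto $[\partial v]$. If $|\partial v|\geq3$, both are stars, with centres the witness $b$ of $v$ and the point $c(v)$. The position $c(v)$ is suitable for $b$, since its order is $\tau(v)=\tau(b)$. If $|\partial v|$ is $2$ or $1$, both are arcs or both are points. In each case we place the remaining marked points of the span suitably, in order along the arcs. If $\partial v=\emptyset$, we start by placing any one vertex.

Then we add the missing half-edges one at a time. The order of a marked point in $B_v$ is at most the order of its position $x$ in $\overline v$. So if a half-edge at this point is missing, some component of $\overline v\setminus\{x\}$ is disjoint from the current image. We place the other end of the half-edge suitably in that component.

Together these maps give an embedding $j\colon B\to X$. Let $F'$ be the set of images of midpoints, and let $\theta(b)$ be the component of $X\setminus F'$ containing $j(b)$. Then $\theta$ is injective and preserves adjacency. Since $T_{F'}$ is a tree with $|F'|+1=|B|$ vertices, $\theta$ is an isomorphism. For each ramification vertex $b$, the point $j(b)$ is a centre of $\theta(b)$ of order $\tau(b)$, so $F'$ is adapted. Finally $j(b)\in f(b)$ for every vertex $b$, which says that $f=q^{F'}_F\theta$.
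\end{proof}

\begin{thm}\label{thm:WP}
For every nonempty $P\subseteq\{3,4,\dots,\omega\}$, the family $\W_P$ is a projective \Fraisse{} family. Its limit $\X$ is a prespace with realization $W_P$, and $\Aut_{\W_P}(\X)=\Aut(\X)$ embeds densely in $\Homeo(W_P)$.
\end{thm}
\begin{proof}
Every member of $\W_P$ maps onto the one-vertex tree $T_\emptyset$. By Lemma \ref{lem:extension} it is therefore isomorphic to some $T_F$ with $F$ adapted. Two morphisms onto $T_F$ are, up to isomorphism, of the form $q^{F'}_F$ and $q^{F''}_F$. They are amalgamated by any adapted set containing $F'\cup F''$. Joint projection is the case $F=\emptyset$.

Write $D$ as an increasing union of adapted sets $F_n$. By Lemma \ref{lem:extension}, $(T_{F_n})$ is a \Fraisse{} sequence, so the limit is $\X_D$. If $\gamma\in\Aut(\X_D)$, then $\gamma^{-1}(F_n)$ is adapted and is contained in some $F_m$. Hence $q_{F_n}\gamma=fq_{F_m}$ with $f$ in $\W_P$. Lemma \ref{lem:XD} and the choice of $D$ give the rest.
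\end{proof}

\section{Peano Continua}

\subsection{Lifting group actions}
As in \cite{Pa}, we lift a countable group of homeomorphisms to a zero-dimensional space. The difficulty is to keep clopen sets locally connected, since intersections of translates of connected sets may have infinitely many components.

Call a subset of $X$ \emph{tame} if it is a finite, possibly empty, union of Peano continua. By the Hahn--Mazurkiewicz theorem, a tame set is a finite union of Peano continua of arbitrarily small diameter. Hence, if $C$ is tame and a compact set $Z$ lies in the interior of $Z'$, there is a tame set $E$ with $C\cap Z\subseteq E\subseteq C\cap Z'$.

\begin{prop}\label{prop:lift}
Let $H$ be a countable group of homeomorphisms of a Peano continuum $X$. There are a compact zero-dimensional metrizable space $K$, an action of $H$ on $K$, and an equivariant continuous surjection $\pi\colon K\to X$ such that:
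\begin{enumerate}
\item $\pi(U)$ is tame for every clopen $U\subseteq K$;
\item some continuous map $p$ from $K$ to a finite set satisfies $ph\neq p$ for all $h\in H\setminus\{1\}$.
\end{enumerate}
\end{prop}
\begin{proof}
For $k\in\N$ choose a finite cover $(Z_{k,s})_{s\in S_k}$ of $X$ by nonempty closed sets of diameter less than $2^{-k}$. In the cover with $k=0$, list some set twice. Let $Z^n_{k,s}$ be the closed $2^{-k-n}$-neighbourhood of $Z_{k,s}$. The group $H$ acts freely on $I=H\times\N$ by left multiplication. For $i=(h,k)$ put $S_i=S_k$, $Z_{i,s}=hZ_{k,s}$ and $Z^n_{i,s}=hZ^n_{k,s}$.

A \emph{pattern} is a function $w$ on a finite subset of $I$ with $w(i)\in S_i$. The group acts on patterns by $(hw)(hi)=w(i)$. Write $w-i$ for $w$ with $i$ removed from its domain. We construct tame sets $C_w$ with $C_\emptyset=X$ and $C_{hw}=hC_w$, such that for $|w|=n$ and all $i\in\dom w$,
\begin{equation}\label{eq:C}
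C_{w-i}\cap Z^n_{i,w(i)}\ \subseteq\ C_w\ \subseteq\ C_{w-i}\cap Z^0_{i,w(i)}.
\end{equation}
Suppose that this is done for patterns of size less than $n$. For $|w|=n$ and $i\in\dom w$, choose a tame set $E_{w,i}$ with
\[
C_{w-i}\cap Z^n_{i,w(i)}\ \subseteq\ E_{w,i}\ \subseteq\ C_{w-i}\cap Z^{n-1}_{i,w(i)}.
\]
As $H$ acts freely on the pairs $(w,i)$, the choice can be made equivariantly. Put $C_w=\bigcup_iE_{w,i}$. The first inclusion in \eqref{eq:C} is clear. For the second we need $E_{w,i}\subseteq C_{w-j}\cap Z^0_{j,w(j)}$ for all $i,j\in\dom w$. This is clear if $i=j$. If $i\neq j$, then \eqref{eq:C} for $w-i$ gives $C_{w-i}\subseteq C_{w-i-j}\cap Z^0_{j,w(j)}$, and \eqref{eq:C} for $w-j$ gives
\[
E_{w,i}\subseteq C_{w-i-j}\cap Z^{n-1}_{i,w(i)}\subseteq C_{w-j}.
\]
This completes the construction.

By \eqref{eq:C}, $C_w=\bigcup_{s\in S_i}C_{w\cup\{(i,s)\}}$ whenever $i\notin\dom w$. Let
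\[
K=\Big\{(x,\xi)\in X\times\prod_{i\in I}S_i\ \Big|\ x\in C_w\text{ for every pattern }w\subseteq\xi\Big\},
\]
with the diagonal action, and put $\pi(x,\xi)=x$. The space $K$ is compact. Since $x\in Z^0_{k,\xi(1,k)}$ for all $k$, the point $x$ is determined by $\xi$. So $K$ embeds in $\prod_iS_i$. By extending $w$ one coordinate at a time, we see that $\pi$ maps the cylinder $\{(x,\xi)\in K\mid w\subseteq\xi\}$ onto $C_w$. Thus $\pi$ is onto. Every clopen set is a finite union of cylinders, so (1) holds.

Put $p(x,\xi)=\xi(1,0)$, so that $ph(x,\xi)=\xi(h^{-1},0)$. Take $s\neq s'$ with $Z_{0,s}=Z_{0,s'}$, a point $x$ of this set, and, for $h\neq1$, a label $t$ with $x\in h^{-1}Z_{0,t}$. By \eqref{eq:C}, the pair $(p,ph)$ takes both values $(s,t)$ and $(s',t)$ over $x$. This proves (2).
\end{proof}

\subsection{Rigid quotients}
With $K$ as above, let $\X=K\times2^\omega$, where $H$ acts on the first factor. We also write $\pi$ for the induced map $\X\to X$, and declare two points adjacent if they have the same image. Then $\X$ is a prespace with realization $X$. In the quotient graph of a clopen partition, two pieces are adjacent exactly when their images in $X$ meet.

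\begin{lemma}\label{lem:rigidgraph}
Every clopen partition of $\X$ is refined by a partition into connected clopen sets whose quotient graph is rigid and as large as we wish.
\end{lemma}
\begin{proof}
Call a clopen set $U\subseteq K$ a \emph{block} if $\pi(U)$ is a continuum. Every clopen subset of $K$ can be partitioned into blocks with arbitrarily small images. Indeed, partition it finely and split each piece according to the finitely many components of its image.

We may assume that the given partition consists of clopen rectangles $U\times V$. Treat these one after another, partitioning $U$ into blocks whose images have smaller diameter than all images used before, and merging blocks of $U$ that have the same image. We obtain \emph{main pieces} $U_a\times V_a$, $1\leq a\leq k$, such that the continua $Y_a=\pi(U_a)$ are pairwise distinct.

For each pair $(a,b)$ with $a=b$ or $Y_a\not\subseteq Y_b$, choose a block $W_{ab}\subseteq U_a$. We require that the images of these blocks be pairwise disjoint, and that $\pi(W_{ab})\cap Y_b=\emptyset$ if $a\neq b$. This is possible because nonempty open subsets of $Y_a$ are infinite. Choose also distinct integers $\ell_{ab}\geq k+6$.

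Fix $(a,b)$ and put $\ell=\ell_{ab}$. For a sufficiently fine partition of $W_{ab}$ into blocks, the intersection graph of the images is connected and has diameter at least $\ell$. It therefore contains an induced path $B_1,\dots,B_\ell$. The continuum $\pi(B_3)$ meets the disjoint closed sets $\pi(B_2)$ and $\pi(B_4)$, so it is not covered by them. Choose a block $B_0\subseteq B_3$ whose image misses both. The intersection graph of $\pi(B_0),\dots,\pi(B_\ell)$ is a triod with legs of lengths $1$, $2$ and $\ell-3$. It is rigid.

For every block $B$ in one of these triods, belonging to $(a,b)$ say, remove a piece $B\times V_B$ from $U_a\times V_a$ and add it to the partition. Here, for each $a$, the $V_B$ are disjoint nonempty clopen subsets of $V_a$ which do not cover $V_a$. What is left of the $a$-th main piece then still has image $Y_a$.

In the quotient graph, a vertex of a triod has at most $k+3$ neighbours. The main vertex $a$ has more, since it is adjacent to the whole triod of $(a,a)$. So an automorphism preserves the union of the triods. The triods are mutually nonadjacent, rigid, and of different sizes, so it fixes all their vertices. For $a\neq b$, the triod of $(a,b)$ or of $(b,a)$ exists, and it is adjacent to just one of $a$ and $b$. Hence the main vertices are fixed too. The size can be increased by increasing the $\ell_{ab}$.
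\end{proof}

\begin{thm}\label{thm:peano}
Let $H$ be a countable group of homeomorphisms of a Peano continuum $X$. There is a replete projective \Fraisse{} family $\F$ of finite connected graphs with monotone epimorphisms, whose limit $\X$ is a prespace with realization $X$, such that $\Phi$ maps $\Aut_\F(\X)$ bijectively onto $H$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:lift}(2), $H$ is a discrete, hence closed, subgroup of $\Aut(\X)$. Lemma \ref{lem:rigidgraph} gives an approximation of $\X$ by monotone epimorphisms onto rigid connected graphs. Apply Lemma \ref{lem:recognition} with $\Gamma=H$.
\end{proof}

Taking $H$ dense in $G$ proves Theorem \ref{main2}.

\subsection{A limitation}
If $H$ is dense in $\Homeo(X)$, we may also use $\Gamma=\Aut(\X)$ in the last proof. Then $\Aut_\F(\X)=\Aut(\X)$ has dense image, but $\Phi$ is not injective. In general one cannot have both properties.

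\begin{prop}\label{prop:example}
There is a Peano continuum $X$ with the following property. If a prespace $\X$ with realization $X$ is an inverse limit of finite connected graphs with monotone epimorphisms, then $\Aut(\X)$ does not embed densely in $\Homeo(X)$.
\end{prop}
\begin{proof}
In the square $Q=[-2,2]^2$ consider the connected open set
\[
\Omega=\{(1/u,\ s+\sin u)\mid u>1,\ |s|<1/2\}.
\]
No path in $\overline\Omega$ joins $\Omega$ to the vertical axis. In the coordinates $(u,s)$ define
\[
h(u,s)=\big(u+(1/2-|s|)(u-1)u^{-2},\ s\big).
\]
This is a homeomorphism of $\Omega$ generating a free and properly discontinuous action. Its displacement tends to $0$ at $\partial\Omega$, so it extends by the identity to a homeomorphism of $Q$. Fix $x\in\Omega$ with $s=0$. As $n\to+\infty$, the points $h^n(x)$ approach the vertical axis and accumulate at both $(0,1)$ and $(0,-1)$.

We now use the method of de Groot and Wille \cite{dGW}. A dendrite whose ramification points are dense and have pairwise distinct orders has no nontrivial self-homeomorphism. Their construction, with different sets of orders, gives infinitely many nonhomeomorphic such dendrites. Take a countable $h$-invariant set that is dense both in $\Omega$ and in $Q\setminus\Omega$, and assign nonhomeomorphic pointed dendrites of this kind to its orbits. At every point of the set attach a copy of the dendrite of its orbit, with diameters tending to $0$. We get a Peano continuum $X$ with a retraction $\rho\colon X\to Q$, and $h$ extends to $X$.

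A homeomorphism $g$ of $X$ preserves $Q$, which is the union of all simple closed curves, and it preserves each of the chosen orbits. So $g$ is the identity on $Q\setminus\Omega$, and on $\Omega$ it is a deck transformation of the covering $\Omega\to\Omega/\langle h\rangle$. Thus $g$ agrees with a power of $h$ on $Q$, and hence everywhere. The Polish group $\Homeo(X)=\langle h\rangle$ is countable and therefore discrete.

Suppose that $\Aut(\X)$ embeds densely. Then $h=\Phi(\varphi)$ for some $\varphi$. We claim that $\varphi$ is the identity on the open set $O=\X\setminus(\rho\pi)^{-1}(\overline\Omega)$. If not, choose a nonempty clopen $V\subseteq O$ disjoint from $\varphi(V)$. As $\pi\varphi=\pi$ on $O$, the involution exchanging $V$ and $\varphi(V)$ by means of $\varphi$ is a nontrivial element of $\ker\Phi$, which is impossible.

Choose disjoint closed neighbourhoods of $(0,1)$ and $(0,-1)$ in $X$, and a clopen set $U\subseteq\X$ containing the preimage of the first and missing that of the second. The forward orbit of a point over $x$ enters and leaves $U$ infinitely often. So $Y=\rho\pi(U\setminus\varphi(U))$ contains $h^n(x)$ for infinitely many $n>0$, and $Y\subseteq\overline\Omega$ by the claim. On the other hand, $U\setminus\varphi(U)$ is a finite union of fibres of a projection of $\X$. Each fibre is itself an inverse limit of connected graphs with monotone epimorphisms, so by \cite[Theorem 2.1]{PS} the set $Y$ is a finite union of continuous images of $[0,1]$. One of these meets both $\Omega$ and the vertical axis, a contradiction.
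\end{proof}

\section{Families with All Epimorphisms}

\subsection{All monotone epimorphisms between trees}
Call a projective \Fraisse{} family of finite trees \emph{full} if its morphisms are all the monotone epimorphisms between its members. A tree is \emph{subcubic} if its vertices have order at most $3$. By \cite[Theorem 1.1]{CKRY}, subcubic trees form a full family whose limit realizes $W_3$.

\begin{prop}\label{prop:full}
Full families have only countably many limits up to isomorphism. If the limit of a full family is a prespace with realization $W_P$, then $P=\{3\}$.
\end{prop}
\begin{proof}
Suppose that two full families have the same class of monotone images. Then every member of either is a monotone image of a member of the other. It follows directly that their union, with all monotone epimorphisms, is a projective \Fraisse{} family, and that a \Fraisse{} sequence of either family is a \Fraisse{} sequence of the union. So the limits are isomorphic. The monotone images of a tree are its connected minors. By Kruskal's theorem \cite{Kr}, a class of finite trees closed under such minors is determined by finitely many excluded trees. This proves the first assertion.

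Let $\T$ be full, with \Fraisse{} sequence $(A_m)$ and realization $W_P$. Every subcubic tree $B$ embeds topologically in $W_P$. Cover its image by small disjoint stars around the vertices and by the arcs joining these stars. For large $m$, the corresponding connected subsets $q_m(\pi^{-1}(C))$ of $A_m$ have the same intersection pattern as these continua $C$. So $B$ is a minor, hence a monotone image, of $A_m$.

Suppose that a vertex of some $A\in\T$ has four distinct neighbours $a_1,\dots,a_4$. We use the obstruction to amalgamation from \cite{CKRY}. By expanding vertices we obtain subcubic trees $B,C$ with monotone epimorphisms onto $A$, such that an edge of $B$ separates the fibres of $a_1,a_2$ from those of $a_3,a_4$, and an edge of $C$ separates the fibres of $a_1,a_3$ from those of $a_2,a_4$. Precompose with monotone epimorphisms from members of $\T$ and amalgamate. We get a tree in which both separations are realized by edges, which is impossible.

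Thus the monotone images of members of $\T$ are exactly the subcubic trees. By the first paragraph, $W_P\cong W_3$.
\end{proof}

\subsection{Dendrites in a finite language}

\begin{thm}\label{thm:IS-dendrite}
Let $X$ be a dendrite. There is a class of finite trees with two additional relations, of arities $4$ and $16$, which is a projective \Fraisse{} family with all epimorphisms. These epimorphisms are weakly coherent, the limit $\X$ is a prespace with realization $X$, and $\Aut(\X)$ embeds densely in $\Homeo(X)$.
\end{thm}
\begin{proof}
Choose $D$ invariant under a countable dense subgroup of $\Homeo(X)$, and put $\Gamma=\Aut(\X_D)$. Write $D$ as a strictly increasing union of nonempty starlike sets $F_n$. Enumerate the $\Gamma$-orbits of quadruples of darts as $O_0,O_1,\dots$ so that, for each $n$, the orbits containing a quadruple of darts over $F_n$ form an initial segment. Let $J_0$ be the set of pairs of distinct darts, and let
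\[
S_0=(O_0\times O_0)\cup\bigcup_i(O_i\times O_{i+1}).
\]
Expand $\X_D$ by the closures of $J_0$ and $S_0$, which are $\Gamma$-invariant, and give each $T_{F_n}$ the image relations. Note that a set and its closure have the same image under a continuous map to a finite set. Fix $F=F_n$ and an epimorphism $r\colon\X_D\to T_F$ of the expanded structures. We show that $r\in q_F\Gamma$. The theorem then follows from Lemma \ref{lem:recognition}, with weak coherence verified as in Theorem \ref{thm:dendrites}.

The image of $J_0$ in $T_F$ contains no pair $(\varepsilon,\varepsilon)$ with $\varepsilon$ an oriented edge. So $r$ maps exactly one dart to each oriented edge. For a dart $d$ over $F$, let $\iota(d)$ be the dart with $r(\iota d)=q_F(d)$. These darts lie over a set $F'\subseteq D$ with $|F'|=|F|$, and $r$ collapses all other darts. Hence $r$ is constant on the connected fibres of $q_{F'}$, and $r=\sigma q_{F'}$ for an isomorphism $\sigma\colon T_{F'}\to T_F$. Write $v'=\sigma^{-1}(v)$ for vertices, and $e\mapsto e'$ for the corresponding bijection $F\to F'$.

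For quadruples $t_1,t_2$ of darts over $F$, uniqueness of these darts shows that $(t_1,t_2)\in S_0$ if and only if $(\iota t_1,\iota t_2)\in S_0$. As $O_0=\{t\mid(t,t)\in S_0\}$, we have $t\in O_0$ if and only if $\iota t\in O_0$. By the choice of the enumeration, induction on $i$ now shows that $t\in O_i$ implies $\iota t\in O_i$. So on any four darts $\iota$ agrees with an element of $\Gamma$.

It remains to find, for each vertex $v$, a homeomorphism $\overline v\to\overline{v'}$ preserving $D$ and sending each $e\in\partial v$ to $e'$. These glue to some $\gamma\in\Gamma$ with $r\gamma=q_F$. We use a patchwork argument of the kind found in \cite{DM}.

The set $v$ is the intersection of the sides given by the darts pointing into $v$, and $\iota$ maps these to the darts pointing into $v'$. So if $|\partial v|\leq4$, an element of $\Gamma$ does the job. Let $\partial v=\{e_1,\dots,e_m\}$ with $m\geq5$, and put $c=c(v)$. Any four of the points $e_i'$ span a star with four legs. Hence all triples of them have the same centre $c'$, and they lie in distinct branches $B_i'$ at $c'$. Let $B_i$ be the branch at $c$ containing $e_i$. Choose $\gamma_i\in\Gamma$ agreeing with $\iota$ on four darts pointing into $v$, including the one over $e_i$. Then $\gamma_i$ maps $c$ to $c'$, $e_i$ to $e_i'$, $B_i$ onto $B_i'$, and $B_i\cap\overline v$ onto $B_i'\cap\overline{v'}$.

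Call two branches equivalent if an element of $\Gamma$ maps one onto the other. As $\gamma_1(c)=c'$, every equivalence class has the same number of branches at $c$ as at $c'$. This remains true after deleting the finitely many equivalent pairs $B_i,B_i'$. So the remaining branches can be matched by restrictions of elements of $\Gamma$. Together with the maps $\gamma_i$ on $B_i\cap\overline v$, this gives a bijection $\overline v\to\overline{v'}$. It is continuous at $c$ because the branches at $c'$ form a null family, so it is the required homeomorphism.
\end{proof}

\subsection{Compact spaces in a finite language}
In the last construction we add isolated copies of a zero-dimensional extension of $X$, which serve as names for its clopen sets. The use of two equivalence relations to control maps between products is taken from \cite{BC}.

\begin{thm}\label{thm:IS-compact}
Let $H$ be a countable group of homeomorphisms of a nonempty compact metrizable space $X$. In a language with six binary relations, including $R$, and one unary relation, there is a projective \Fraisse{} family with all epimorphisms whose limit $\X$ is a prespace with realization $X$, such that $\Phi$ maps $\Aut(\X)$ bijectively onto $H$. If $X$ is a Peano continuum, the underlying graphs can be taken to be connected and the epimorphisms monotone.
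\end{thm}
\begin{proof}
If $X$ is a Peano continuum, take $\pi\colon K\to X$ from Proposition \ref{prop:lift}. In general, with the covers used in its proof, take
\[
K=\{(x,\xi)\mid x\in Z_{i,\xi(i)}\text{ for all }i\in I\}.
\]
Choose successively finer clopen partitions of $K$ which together separate points, and which consist of blocks in the Peano case. List their pieces, one partition after another, as $U_0,U_1,\dots$. Below, $m$ ranges over the indices at which the listing of a partition ends, and $\mathcal U_m$ denotes that partition. List $H$ as $h_0=1,h_1,\dots$, with repetitions allowed.

Let $N=H\times\N$ be discrete, let $\widehat N$ be its one-point compactification, and put $\X=\widehat N\times K$, with the diagonal action of $H$. We equip $\X$ with the closures of the following invariant relations on points $(\nu,x)$ and $(\nu',x')$:
\begin{align*}
R&:\ \pi(x)=\pi(x'); & S&:\ \nu=(h,n),\ \nu'=(h,n+1);\\
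E_1&:\ \nu=\nu'; & T&:\ \nu=(h,n),\ \nu'=(hh_n,0);\\
E_2&:\ x=x'; & M&:\ \nu=(h,n),\ x\notin hU_n;\\
J&:\ \nu\neq\nu'.
\end{align*}
In the right column, $h\in H$ and $n\in\N$ are arbitrary. Taking closures adds no tuple whose first coordinates all lie in $N$. Clearly $\X$ is a prespace with realization $X$. The group $H$ is discrete in $\Aut(\X)$, since no $h\neq1$ preserves the clopen set $\{(1,0)\}\times K$.

Put $N_m=\{h_0,\dots,h_m\}\times\{0,\dots,m\}$, and let
\[
q_m\colon\X\to A_m=(N_m\cup\{*\})\times\mathcal U_m
\]
be the natural map, which collapses $\widehat N\setminus N_m$ to $*$. With the image relations on $A_m$ this is an approximation, and it is monotone in the Peano case. By Lemma \ref{lem:recognition} it suffices to show that every epimorphism $r\colon\X\to A_m$ is in $q_mH$.

Since $r$ preserves $E_1$ and $E_2$, it is a product $\alpha\times\beta$ of continuous surjections. Since it preserves $J$, the fibre of $\alpha$ over each $\nu\in N_m$ is a single point $\iota(\nu)$. This point is isolated, so it belongs to $N$. As $r$ maps $S$ and $T$ onto the corresponding relations of $A_m$, the map $\iota$ preserves the conditions defining $S$ and $T$.

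The condition $T$ holds of $(\nu,\nu)$ only when $\nu\in H\times\{0\}$. So $\iota(1,0)=(g,0)$ for some $g\in H$, and after replacing $r$ by $rg$ we may assume that $g=1$. Then $S$ gives $\iota(1,n)=(1,n)$ for $n\leq m$, next $T$ gives $\iota(h_n,0)=(h_n,0)$, and finally $S$ shows that $\iota$ is the identity on $N_m$. Thus $\alpha$ is the natural map.

Every piece of $\mathcal U_m$ is some $U_n$ with $n\leq m$. The relation $M$ fails at the vertex $((1,n),U_n)$ of $A_m$, so $\beta^{-1}(U_n)\subseteq U_n$. Hence $\beta$ is the natural map as well, and $r=q_m$.
\end{proof}

Theorem \ref{main3} follows from Theorems \ref{thm:IS-dendrite} and \ref{thm:IS-compact}, by taking $H$ dense in $\Homeo(X)$, merging the two languages, and interpreting unused symbols as empty relations.

\begin{remark}
Taking $H$ dense in a closed subgroup $G\leq\Homeo(X)$ gives a version of the main theorem of \cite{Pa} in one finite first order language. As in \cite{IS,BC}, but unlike in \cite{Pa}, our families are not required to be closed under epimorphic images.
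\end{remark}

\end{document}
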